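\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\def\zz{{\mathbb Z}}
\def\ov{\overline}
\def\Des{{\rm Des}}
\def\Dex{{\rm Dex}}
\def\maj{{\rm maj}}
\def\exc{{\rm exc}}
\def\wt{{\rm wt}}
\def\sym{{\rm sym}}
\def\cjl{S_{\lambda,j}}
\def\ajl{a_{\lambda,j}}
\def\orn{{\mathcal R}^N_{\lambda,j}}
\def\rjl{r^N_{\lambda,j}}
\def\neck{{\mathcal P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title{Closed walks, excedances and cyclic sieving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the theorem of Sagan, Shareshian and
Wachs that conjugation by an $n$-cycle, on the permutations with a given
cycle type and number of excedances, exhibits cyclic sieving with
respect to the statistic $\maj-\exc$. We read bicolored necklaces as
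closed walks on a circle with $N$ points, prove a cyclic sieving theorem
for the rotation of this circle, and let $N$ grow. No symmetric
functions are used, and neither side of the sieving identity is ever
computed.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

In \cite{SSW}, Sagan, Shareshian and Wachs found an instance of the
cyclic sieving phenomenon of Reiner, Stanton and White \cite{RSW} in the
joint distribution of major index, excedance number and cycle type. For
a partition $\lambda$ of $n$, let $\cjl$ consist of the permutations in
$S_n$ that have cycle type $\lambda$ and $j$ excedances, and put
\[
\ajl(q):=\sum_{\sigma\in\cjl}q^{\maj(\sigma)-\exc(\sigma)}.
\]
Definitions are collected in Section~\ref{defs}.

\begin{notation}
We write $\omega_d$ for any complex root of unity of order exactly $d$,
and $[x^n]f$ for the coefficient of $x^n$ in a power series $f$.
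\end{notation}

\begin{thm}[{\cite[Theorem 1.2]{SSW}}] \label{main}
Let $G_n\le S_n$ be generated by the cycle $\gamma_n=(1,2,\dots,n)$. For
every partition $\lambda$ of $n$ and every $j\in\{0,\dots,n-1\}$, the
set $\cjl$ is closed under conjugation by $G_n$, and
$(G_n,\cjl,\ajl(q))$ exhibits the cyclic sieving phenomenon. That is,
for each $\tau\in G_n$, of order $d$ say,
\begin{equation} \label{maineq}
\ajl(\omega_d)=|C_{S_n}(\tau)\cap\cjl|.
\end{equation}
\end{thm}

The proof in \cite{SSW} finds a formula for each side of
(\ref{maineq}). A technique of D\'esarm\'enien \cite{Des} turns the left
side into a power sum coefficient of an Eulerian quasisymmetric function
$Q_{\lambda,j}$. This coefficient is extracted by plethysm from an
expansion of $Q_{(n),j}$, whose proof in turn rests on the main results
of Shareshian and Wachs \cite{ShWa}. The right side is found by
analyzing cycle types and excedances in the wreath product
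$C_{S_n}(\tau)$. Alexandersson and Sulzgruber \cite[Section 7]{AS} later
reproved the expansion of $Q_{(n),j}$, using necklaces and M\"obius
inversion; this replaces one stage of the argument.

Our proof needs none of these formulas. It works with the bicolored
ornaments of \cite{ShWa}, which can be thought of as permutations in
cycle form with repeated letters allowed. Let $\orn$ be the set of
ornaments of type $\lambda$ with $j$ bars and with values in
$\{0,\dots,N-1\}$, and let $\rjl(q)$ enumerate them by the sum of their
values. We define an action of $\zz_N$ on $\orn$ by rotation and prove
the following result, which to our knowledge is new.

\begin{thm} \label{ornthm}
For all $N\ge1$ and all $\lambda$ and $j$, the triple
$(\zz_N,\orn,\rjl(q))$ exhibits the cyclic sieving phenomenon.
\end{thm}

The point is that the necklaces making up an ornament are closed walks
on $\zz_N$ whose steps range freely over $\{0,1,\dots,N\}$, the number
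of bars being the winding number. For such walks, sieving comes down to
the factorization of $1-x^d$. Theorem~\ref{main} is the leading term of
Theorem~\ref{ornthm} as $N\to\infty$.

Several ingredients are borrowed. The passage from permutations to
ornaments is the bijection of Gessel and Reutenauer \cite{GR}, in the
bicolored form of \cite{ShWa}; we include a proof. Reading the
excedance number as a winding number is familiar from juggling patterns
\cite{BEGW,KLS}. That sieving passes from a set to its multisets was
shown by Berget, Eu and Reiner \cite{BER}. We also mention two related
results. Oh and Rhoades \cite{OR} have sieving theorems for ordinary
necklaces under rotation of the alphabet, and Rozenfeld \cite{Roz} uses
conjugation by an $n$-cycle to evaluate the $\maj$ enumerator of a
conjugacy class at $\omega_n$.

Section~\ref{defs} contains definitions and the facts we take from
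\cite{GR,ShWa}, with proofs. Theorem~\ref{ornthm} is proved in
Section~\ref{ornsec}, and Theorem~\ref{main} is deduced from it in
Section~\ref{mainsec}.

\section{Definitions and known facts} \label{defs}

\subsection{Cyclic sieving}

Suppose that a finite cyclic group $G$ acts on a finite set $X$. A
triple $(G,X,f(q))$, with $f$ a polynomial, {\it exhibits the cyclic
sieving phenomenon} if every element of $G$ of order $d$ fixes exactly
$f(\omega_d)$ points of $X$. Our evaluations at roots of unity use the
identity
\begin{equation} \label{roots}
\prod_{i=0}^{d-1}(1-\omega_d^{\,i}x)=1-x^d.
\end{equation}

\subsection{Permutation statistics}

Let $\sigma\in S_n$. An {\it excedance} of $\sigma$ is an $i$ with
$\sigma(i)>i$, and $\exc(\sigma)$ counts the excedances. The {\it major
index} $\maj(\sigma)$ is the sum of the elements of
$\Des(\sigma):=\{i<n:\sigma(i)>\sigma(i+1)\}$. Put $\epsilon_i:=1$ if
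$i$ is an excedance and $\epsilon_i:=0$ otherwise, and define
\[
\Dex(\sigma):=\{i<n:\ \sigma(i)-n\epsilon_i>\sigma(i+1)-n\epsilon_{i+1}\}.
\]

\begin{lemma}[{\cite[Lemma 2.2]{ShWa}}] \label{dexlem}
The elements of $\Dex(\sigma)$ sum to $\maj(\sigma)-\exc(\sigma)$.
\end{lemma}

\begin{proof}
If $\epsilon_i=\epsilon_{i+1}$, then $i$ lies in both or neither of
$\Des(\sigma)$ and $\Dex(\sigma)$. If $\epsilon_i>\epsilon_{i+1}$, then
$i$ lies in $\Des(\sigma)$ only, and if $\epsilon_i<\epsilon_{i+1}$,
then $i$ lies in $\Dex(\sigma)$ only. So the sums of the two sets differ
by $\sum_{i<n}i(\epsilon_i-\epsilon_{i+1})$, which is $\exc(\sigma)$
because $\epsilon_n=0$.
\end{proof}

\subsection{Walks, necklaces and ornaments} \label{walks}

A nonempty word is {\it primitive} if it is not of the form $U^e$ with
$e>1$, or equivalently if its cyclic shifts are distinct. Every nonempty
word is a power of a unique primitive word. A {\it circular word} is a
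word considered up to cyclic shift.

Fix $N\ge1$, identify $\zz_N$ with $\{0,\dots,N-1\}$, and take the
alphabet consisting of the letters $a$ and $\ov a$ for $a\in\zz_N$. Both
of these letters have {\it value} $|a|=|\ov a|=a$. A {\it walk} is a
nonempty word $u_1\cdots u_m$ such that, with indices taken modulo $m$,
\[
|u_{i+1}|\le|u_i| \mbox{ if $u_i$ is barred},\qquad
|u_{i+1}|\ge|u_i| \mbox{ if $u_i$ is unbarred}.
\]
A {\it necklace} is the circular word of a primitive walk, except that a
single barred letter is not a necklace. An {\it ornament} is a finite
multiset of necklaces, and its {\it type} is the partition formed by
their lengths. These are the objects of \cite[Definition 3.1]{ShWa},
over a finite alphabet. The {\it weight} $\wt$ of a walk, necklace or
ornament is the sum of the values of its letters. With $\orn$ the set of
ornaments of type $\lambda$ having $j$ barred letters, we put
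\[
\rjl(q):=\sum_{R\in\orn}q^{\wt(R)}.
\]

\subsection{The Gessel--Reutenauer bijection}

Let $u=u_1\cdots u_n$ be a word over an alphabet totally ordered by
$\prec$, and let $\sigma\in S_n$. Call the pair $(\sigma,u)$ {\it
sorted} if $u_1\preceq\dots\preceq u_n$, and $\sigma(i)<\sigma(i+1)$
whenever $u_i=u_{i+1}$. Replacing each $i$ by $u_i$ in the cycles of
$\sigma$ produces a multiset $\Phi(\sigma,u)$ of circular words.

\begin{lemma}[\cite{GR}] \label{grlem}
The map $\Phi$ is a bijection from sorted pairs to multisets of
primitive circular words of total length $n$.
\end{lemma}

\begin{proof}
Given such a multiset, order the copies of each circular word. Number
the $n$ positions according to the lexicographic order of the infinite
periodic words that start at them. By primitivity, ties occur only
between corresponding positions in copies of one circular word; break
them by the order of the copies. Let $u_i$ be the letter in position $i$
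and $\sigma(i)$ the position that follows it. Then $(\sigma,u)$ is
sorted, and $\Phi(\sigma,u)$ is the given multiset.

Now let $(\sigma,u)$ be any sorted pair, and put
$I(i):=u_iu_{\sigma(i)}u_{\sigma^2(i)}\cdots$. If $i<i'$, then either
$u_i\prec u_{i'}$, or $u_i=u_{i'}$ and $\sigma(i)<\sigma(i')$. Iterating
shows that $I(i)\preceq I(i')$, and that in case of equality
$\sigma^p(i)<\sigma^p(i')$ for all $p\ge0$. In that case $i$ and $i'$
lie in different cycles, since $i'=\sigma^p(i)$ would give
$i<\sigma^p(i)<\sigma^{2p}(i)<\cdots$. Hence the circular words in
$\Phi(\sigma,u)$ are primitive, and two copies of one of them compare in
the same way at all corresponding positions. The construction above
therefore recovers $(\sigma,u)$.
\end{proof}

A sequence of integers $N>s_1\ge\dots\ge s_n\ge0$ is {\it
$\sigma$-compatible} if $s_i>s_{i+1}$ for all $i\in\Dex(\sigma)$. For
such a sequence $s$, let $\phi(\sigma,s):=\Phi(\sigma,u)$, where $u_i$
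has value $s_i$ and is barred exactly when $i$ is an excedance.

\begin{prop}[{\cite[Theorem 3.2]{ShWa}}] \label{bij}
The map $\phi$ is a bijection to $\orn$ from the set of pairs
$(\sigma,s)$ with $\sigma\in\cjl$ and $s$ a $\sigma$-compatible
sequence.
\end{prop}

\begin{proof}
Order the letters by
$\ov{N-1}\prec N-1\prec\dots\prec\ov0\prec0$. When the bars of $u$ are
at the excedances of $\sigma$, comparing definitions shows that
$(\sigma,u)$ is sorted if and only if $(|u_1|,\dots,|u_n|)$ is
$\sigma$-compatible. By Lemma~\ref{grlem}, it remains to show that for a
sorted pair, $\Phi(\sigma,u)$ is an ornament if and only if the bars are
at the excedances.

If they are, then no fixed point is barred, and the inequalities
defining a walk hold because $|u_1|\ge\dots\ge|u_n|$. Conversely, let
$\Phi(\sigma,u)$ be an ornament. Fixed points are unbarred, so let
$\sigma(i)\ne i$. If $u_{\sigma(i)}\ne u_i$, the walk inequalities say
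that $u_i$ is barred if and only if $u_i\prec u_{\sigma(i)}$, that is,
if and only if $i<\sigma(i)$. If $u_{\sigma(i)}=u_i$, then $i<\sigma(i)$
is equivalent to $\sigma(i)<\sigma^2(i)$, so we may replace $i$ by
$\sigma(i)$. By primitivity we eventually reach the previous case.
\end{proof}

Suppose $N\ge n$, and subtract from each $s_i$ the number of elements of
$\Dex(\sigma)$ that are at least $i$. This matches the
$\sigma$-compatible sequences with all weakly decreasing sequences of
length $n$ in $\{0,\dots,N-1-|\Dex(\sigma)|\}$. By Lemma~\ref{dexlem},
it lowers the sum by $\maj(\sigma)-\exc(\sigma)$. Proposition~\ref{bij}
thus gives
\begin{equation} \label{gf}
\rjl(q)=\sum_{\sigma\in\cjl}q^{\maj(\sigma)-\exc(\sigma)}\,
[x^n]\prod_{i=0}^{N-1-|\Dex(\sigma)|}\frac1{1-q^ix}.
\end{equation}

\section{Cyclic sieving for ornaments} \label{ornsec}

\subsection{Steps and rotation}

Define the {\it steps} of a walk $W=u_1\cdots u_m$ by
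\[
g_i:=\begin{cases}|u_{i+1}|-|u_i|+N&\mbox{if $u_i$ is barred,}\\
|u_{i+1}|-|u_i|&\mbox{otherwise.}\end{cases}
\]
If $W$ has $j$ bars and starts at $a:=|u_1|$, then
\begin{equation} \label{steps}
a\in\zz_N,\qquad g_1,\dots,g_m\in\{0,1,\dots,N\},\qquad
g_1+\dots+g_m=jN.
\end{equation}
Conversely, any $(a;g_1,\dots,g_m)$ satisfying (\ref{steps}) comes from
exactly one walk of length $m$ with $j$ bars: the value $|u_i|$ is the
residue of $a+g_1+\dots+g_{i-1}$ modulo $N$, and $u_i$ is barred when
$|u_i|+g_i\ge N$.

{\it Rotation} by $c\in\zz_N$ replaces $a$ by $a+c$ and keeps the steps.
It adds $c$ to every value, preserves the length and the number of bars,
and commutes with cyclic shifts. So $\zz_N$ acts on necklaces and on
$\orn$. For example, ${\mathcal R}^2_{(2),1}$ consists of the necklaces
$(\ov0,0)$, $(\ov1,0)$ and $(\ov1,1)$, with weight enumerator $1+q+q^2$.
Rotation by $1$ fixes the second and exchanges the other two.

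Let $\sym(W)$ be the number of the $m$ cyclic shifts that fix the
sequence $(g_1,\dots,g_m)$. Thus $d$ divides $\sym(W)$ exactly when this
sequence consists of $d$ identical blocks.

\begin{lemma} \label{walklem}
Let $d\mid N$. As $W$ ranges over the walks of length $m$ with $j$ bars,
\begin{equation} \label{walkeq}
\sum_W\omega_d^{\wt(W)}=|\{W: d\mid\sym(W)\}|.
\end{equation}
\end{lemma}

\begin{proof}
We have $\wt(W)\equiv ma+\sum_i(m-i)g_i \pmod N$. If $d\nmid m$, then
summing over $a$ shows that the left side is $0$, and so is the right
side. Let $d\mid m$, and put $f(x):=1+x+\dots+x^N$. By (\ref{steps}),
the two sides of (\ref{walkeq}) are
\[
N\,[x^{jN}]\prod_{i=1}^mf(\omega_d^{\,m-i}x)
\qquad\mbox{and}\qquad
N\,[x^{jN}]\,f(x^d)^{m/d}.
\]
They agree because $\omega_d^N=1$, so that (\ref{roots}) gives
\[
\prod_{i=0}^{d-1}f(\omega_d^{\,i}x)
=\prod_{i=0}^{d-1}\frac{1-\omega_d^{\,i}x^{N+1}}{1-\omega_d^{\,i}x}
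=\frac{1-x^{d(N+1)}}{1-x^d}=f(x^d). \qedhere
\]
\end{proof}

\subsection{From walks to ornaments}

Let $\neck_{m,j}$ be the set of necklaces of length $m$ with $j$ bars.

\begin{lemma} \label{necklem}
A rotation of order $d$ fixes exactly
$\sum_{P\in\neck_{m,j}}\omega_d^{\wt(P)}$ elements of $\neck_{m,j}$.
\end{lemma}

\begin{proof}
We first show that (\ref{walkeq}) remains true when $W$ ranges over
primitive walks only. For an $N$th root of unity $\omega$, put
\[
\delta_\omega(W):=\omega^{\wt(W)}-
\begin{cases}1&\mbox{if }\omega^{\sym(W)}=1,\\0&\mbox{otherwise.}\end{cases}
\]
Passing from a walk $U$ to $U^e$ multiplies both $\wt$ and $\sym$ by
$e$, so $\delta_\omega(U^e)=\delta_{\omega^e}(U)$. Lemma~\ref{walklem}
therefore says that
\[
\sum_{e\mid\gcd(m,j)}\ \sum_U\delta_{\omega^e}(U)=0,
\]
where $U$ ranges over the primitive walks of length $m/e$ with $j/e$
bars. By induction on $m$, for all $j$ and $\omega$ at once, the inner
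sums with $e>1$ vanish. Hence so does the one with $e=1$, as claimed.

The set $\neck_{1,1}$ is empty, so assume $(m,j)\ne(1,1)$. Let $W$ be a
primitive walk and $P$ its necklace. The $N$ rotations of $W$ are
distinct, and they are all the walks having the same steps as $W$. Of
the $m$ distinct cyclic shifts of $W$, exactly $\sym(W)$ have the same
steps as $W$. So the stabilizer of $P$ in $\zz_N$ has order $\sym(W)$,
and a rotation of order $d$ fixes $P$ if and only if $d\mid\sym(W)$. Now
divide the primitive version of (\ref{walkeq}) by $m$.
\end{proof}

The last step is the multiset construction of \cite{BER}.

\begin{proof}[Proof of Theorem~\ref{ornthm}]
Let $c\in\zz_N$ have order $d$. For each $e\ge1$, the rotation $ec$ and
the root $\omega_d^e$ have the same order. By Lemma~\ref{necklem}, the
diagonal matrix with entries $\omega_d^{\wt(P)}$, $P\in\neck_{m,i}$, and
the permutation matrix of $c$ on $\neck_{m,i}$ have $e$th powers of
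equal trace for all $e$. They therefore have the same characteristic
polynomial, which gives
\[
\prod_{P\in\neck_{m,i}}\frac1{1-\omega_d^{\wt(P)}y}
=\prod_{O}\frac1{1-y^{|O|}},
\]
with $O$ ranging over the orbits of $c$ on $\neck_{m,i}$. Set
$y=y_mt^i$, multiply over all $m$ and $i$, and take the coefficient of
$t^jy_{\lambda_1}y_{\lambda_2}\cdots$. On the left we get
$\rjl(\omega_d)$. On the right we get the number of ornaments in $\orn$
in which necklaces from the same orbit have the same multiplicity. These
are the ornaments fixed by $c$.
\end{proof}

\section{The proof of Theorem \ref{main}} \label{mainsec}

Let $n=dk$ and $N=db$, where $b\ge k$. Rotation by $b$ has order $d$. We
compare the two quantities that Theorem~\ref{ornthm} equates, as
$b\to\infty$ with $n$ and $d$ fixed.

\subsection{Ornaments with distinct values} \label{distinct}

Let $A=\{s_1>\dots>s_n\}\subseteq\zz_N$ be invariant under adding $b$.
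The sequence $s$ is compatible with every permutation. By
Proposition~\ref{bij}, the map $\sigma\mapsto\phi(\sigma,s)$ is a
bijection from $\cjl$ to the ornaments in $\orn$ whose set of values is
$A$. The bars of such an ornament are determined by its values. Any $b$
consecutive residues include exactly $k$ elements of $A$, so adding $b$
sends $s_i$ to $s_{i-k}$, with indices modulo $n$. Hence the bijection
turns rotation by $b$ into conjugation by $\gamma_n^{-k}$.

Taking $N=d=n$ shows that $\cjl$ is closed under conjugation by $G_n$.
In general, any $\tau\in G_n$ of order $d$ generates the same group as
$\gamma_n^{-k}$. So rotation by $b$ fixes exactly
$|C_{S_n}(\tau)\cap\cjl|$ of the ornaments in $\orn$ with set of values
$A$.

\subsection{Leading terms}

If rotation by $b$ fixes an ornament in $\orn$, then its set of values
is a union of at most $k$ of the $b$ cosets of $b\zz_N$, each of which
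has size $d$. The $\binom bk$ unions of exactly $k$ cosets are the sets
$A$ of Section~\ref{distinct}. There are $O(b^{k-1})$ smaller unions,
and each is the set of values of at most $n!\,(2n)^n$ ornaments in
$\orn$. So the number of fixed ornaments is
\begin{equation} \label{fixside}
|C_{S_n}(\tau)\cap\cjl|\,\frac{b^k}{k!}+O(b^{k-1}).
\end{equation}

Next set $q=\omega_d$ in (\ref{gf}). By (\ref{roots}), the product that
appears there becomes
\[
(1-x^d)^{-b}\prod_{i=1}^{|\Dex(\sigma)|}(1-\omega_d^{-i}x).
\]
The factor after $(1-x^d)^{-b}$ is a polynomial that has constant term
$1$ and does not depend on $b$. Since
$[x^{dl}](1-x^d)^{-b}=\binom{b+l-1}{l}$, the coefficient of $x^{dk}$ in
the whole expression is $b^k/k!+O(b^{k-1})$, for every $\sigma$. Thus
\begin{equation} \label{polyside}
\rjl(\omega_d)=\ajl(\omega_d)\,\frac{b^k}{k!}+O(b^{k-1}).
\end{equation}

By Theorem~\ref{ornthm}, the quantities (\ref{fixside}) and
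(\ref{polyside}) are equal. Dividing by $b^k/k!$ and letting
$b\to\infty$ gives (\ref{maineq}). \qed

\end{document}
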